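\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{Monodromy of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the integral monodromy group, acting on the third homology, of each of the $105$ deformation families of smooth complex Fano threefolds. Among the $46$ families with $b_3>0$, it is the full symplectic group in $33$ cases and a product in $4$ cases. In the other $9$ cases it is the stabiliser of a quadratic function mod $2$, whose Arf invariant we compute. All of these groups are therefore arithmetic. The main step is a numerical criterion, valid for divisors in fourfolds and for double covers, which decides where the lattice of vanishing cycles lies in Janssen's classification. We deduce which families of Fano threefolds have a canonical symmetric theta divisor on their intermediate Jacobians.
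\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monodromy of Fano threefolds}
This paper computes the monodromy group of every deformation family of smooth complex Fano threefolds, as a subgroup of the integral symplectic group. Iskovskikh, Mori and Mukai showed that there are $105$ families \cite{IP,MM}. We use the customary labels $\rho$-$n$, where $\rho$ is the Picard number. The monodromy of complete intersections in projective space was found by Beauville \cite{Be}, and this accounts for five of the $46$ families with $b_3>0$. For hyperplane sections of other varieties, Deligne's theorem \cite[\S 4.4]{De} gives the Zariski closure of the group. The Zariski closure does not determine the group, nor does it answer the question of Griffiths and Schmid \cite{GS,Sa} whether the group is arithmetic. To our knowledge the integral groups have not been determined for the remaining families, which include the Gushel--Mukai threefolds and the double Veronese cones.

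Let $X$ be a Fano threefold and let $\Lambda_X$ be $H_3(X,\Z)$ modulo torsion. The intersection form $\langle\;,\;\rangle$ makes $\Lambda_X$ a unimodular symplectic lattice of rank $2g$, where $g=h^{1,2}(X)$. We abbreviate its automorphism group to $Sp_{2g}$, so that $Sp_2=SL(2,\Z)$. Let $\cM$ be the connected component containing $X$ of the moduli stack of smooth Fano threefolds. The {\em monodromy group} $\Gamma_X$ is the image of $\pi_1(\cM,X)$ in $Sp_{2g}$. Equivalently, it is the monodromy group of the universal family over the Hilbert scheme of smooth Fano threefolds of this deformation type, embedded by $|-mK|$ for a fixed large $m$.

\subsection{Vanishing lattices}
Let $\Lambda$ be a unimodular symplectic lattice of rank $2g$. A {\em quadratic function} is a map $q:\Lambda\to\F_2$ with $q(x+y)=q(x)+q(y)+\langle x,y\rangle$. Up to $Sp_{2g}$ there are two of them, told apart by the Arf invariant. We denote the stabiliser of $q$ by $Sp^+_{2g}$ if $\Arf(q)=0$ and by $Sp^-_{2g}$ if $\Arf(q)=1$. The index of $Sp^\pm_{2g}$ in $Sp_{2g}$ is $2^{g-1}(2^g\pm1)$.

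For $\delta\in\Lambda$ put $T_\delta(x)=x+\langle\delta,x\rangle\delta$. Given $\Delta\subset\Lambda$, let $\Gamma_\Delta$ be the group generated by the $T_\delta$ with $\delta\in\Delta$.

\begin{definition}[\cite{Ja}]
The pair $(\Lambda,\Delta)$ is a {\em vanishing lattice} if $\Delta$ generates $\Lambda$, forms one orbit of $\Gamma_\Delta$, and has two elements with intersection number $1$.
\end{definition}

As in \cite{Be}, we reach the integral groups through Janssen's classification of vanishing lattices.

\subsection{Main results}
Let $V_d$ denote a del Pezzo threefold of degree $d$. For $d\le4$, let $\widetilde V_d$ be its blow-up in an elliptic curve cut out by two members of $|-\frac12K_{V_d}|$.

\begin{theorem}\label{thmmain}
Let $X$ be a smooth complex Fano threefold. Then $\Gamma_X=Sp_{2g}$, except in the following thirteen families.
\begin{center}
\renewcommand{\arraystretch}{1.15}
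\begin{tabular}{llcl}
Family & $X$ & $g$ & $\Gamma_X$\\ \hline
1-4 & intersection of three quadrics in $\PP^6$ & $14$ & $Sp^+_{28}$\\
1-7 & linear section of $Gr(2,6)$ & $5$ & $Sp^-_{10}$\\
1-11 & $V_1$, a sextic in $\PP(1,1,1,2,3)$ & $21$ & $Sp^-_{42}$\\
1-12 & $V_2$, a quartic double solid & $10$ & $Sp^+_{20}$\\
1-13 & $V_3$, a cubic in $\PP^4$ & $5$ & $Sp^-_{10}$\\
2-4 & divisor of bidegree $(1,3)$ in $\PP^1\times\PP^3$ & $10$ & $Sp^+_{20}$\\
2-11 & blow-up of $V_3$ in a line & $5$ & $Sp^-_{10}$\\
3-1 & double cover of $(\PP^1)^3$ branched in degree $(2,2,2)$ & $8$ & $Sp^+_{16}$\\
3-2 & conic bundle over $\PP^1\times\PP^1$ with discriminant $(2,5)$ & $3$ & $Sp^+_{6}$\\ \hline
2-1 & $\widetilde V_1$ & $22$ & $Sp^-_{42}\times Sp_2$\\
2-3 & $\widetilde V_2$ & $11$ & $Sp^+_{20}\times Sp_2$\\
2-5 & $\widetilde V_3$ & $6$ & $Sp^-_{10}\times Sp_2$\\
2-10 & $\widetilde V_4$ & $3$ & $Sp_{4}\times Sp_2$
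\end{tabular}
\end{center}
In particular, $\Gamma_X$ always has finite index in the integral points of its Zariski closure.
\end{theorem}

The proof rests on the next theorem, which is not restricted to Fano varieties. We say that a space has {\em even homology} if its integral homology is torsion-free and vanishes in odd degrees.

\begin{theorem}\label{thmcriterion}
Consider one of the following families of smooth threefolds:
\begin{itemize}
\item[(a)] the members of a very ample linear system $|M|$ on a smooth projective fourfold $Y$ with even homology;
\item[(b)] the double covers of a smooth projective threefold $W$ with even homology, branched along members of $|2L|$, where $L$ is very ample.
\end{itemize}
Suppose that some singular member has an isolated singular point which is not of type $A_k$ or $D_k$. Then the monodromy group on $H_3$ is the full symplectic group or the stabiliser of a quadratic function. In case {\rm(a)} the second alternative holds exactly when
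\begin{equation}\label{eqparity}
\alpha\cdot\alpha\equiv\int_\alpha c_1(Y)\,c_1(M)\pmod 2\qquad\text{for all }\alpha\in H_4(Y,\Z).
\end{equation}
In case {\rm(b)} it holds exactly when $D^2\cdot L$ is even for all $D\in H^2(W,\Z)$.
\end{theorem}

Condition (\ref{eqparity}) is a Wu class condition of the kind that governs the Kervaire invariant of complete intersections in the work of Wood \cite{Wo} and Browder \cite{Br}. We obtain it directly from a Lefschetz pencil.

\subsection{Applications}
The intermediate Jacobian $J(X)$ is a principally polarized abelian variety. For a cubic threefold it has a distinguished symmetric theta divisor. Theorem \ref{thmmain} tells us for which other families this happens.

\begin{theorem}\label{thmtheta}
Suppose that $g\ge1$. The family of intermediate Jacobians over $\cM$ has a symmetric theta divisor if and only if $g=1$, or $X$ lies in one of the twelve families other than {\rm 2-10} listed in Theorem \ref{thmmain}. The divisor is then unique.
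\end{theorem}

We also count the components of the moduli stacks of Fano threefolds with level structure (Proposition \ref{proplevel}).

\subsection{Structure of the paper}
Section \ref{secfam} sorts the families into five groups and proves two lemmas for comparing monodromy groups. Section \ref{secvan} constructs the vanishing lattice and proves Theorem \ref{thmcriterion}. Section \ref{secdiv} applies it to thirteen families and computes the Arf invariants. Section \ref{secproof} reduces the other families to these, or to families of curves, by known geometric constructions. The applications are in Section \ref{secapp}.

\section{Families of Fano threefolds}\label{secfam}

\subsection{The families with $g>0$}
We take the classification, with the descriptions of the families and the values of $g$, from \cite{MM} and \cite[Chapter 12]{IP}. The $46$ families with $g>0$ fall into five groups.
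\begin{itemize}
\item[I.] Divisors and double covers: 1-1, 1-2, 1-3, 1-4, 1-5, 1-11, 1-12, 1-13, 2-2, 2-4, 2-6, 2-8, 3-1.
\item[II.] Threefolds built from a general curve: 1-6, 1-8, 1-9, 1-14, 2-7, 2-9, 2-12, 2-13, 2-15, 2-17, 2-19, 3-3, 3-9.
\item[III.] Threefolds built from quadric surface bundles: 2-18, 3-2.
\item[IV.] Threefolds with the intermediate Jacobian of another family: 1-7, 2-11, 2-16, 3-4.
\item[V.] Blow-ups of an anticanonical curve on a del Pezzo surface: 2-1, 2-3, 2-5, 2-10, 2-14, 2-23, 2-25, 2-28, 3-6, 3-7, 3-11, 3-14, 4-1, 4-2.
\end{itemize}

\subsection{Comparing monodromy groups}
Kodaira--Nakano vanishing gives $H^2(X,T_X)=0$, so $\cM$ is smooth and irreducible. The group $\Gamma_X$ contains the image of ${\rm Aut}(X)$. It also contains the monodromy group of any family of Fano threefolds with $X$ as a fibre.

Let $B$ be a smooth irreducible variety. We use two standard facts freely. First, passing to a dense open subset of $B$ does not change the monodromy group of a local system. Second, let $B\to B'$ be a dominant morphism to a smooth variety or stack, with irreducible general fibre $F$. Then $\pi_1(B)\to\pi_1(B')$ is onto, and the image of $\pi_1(F)$ is normal in $\pi_1(B)$. The second fact follows from the first and generic topological triviality.

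If $g\ge3$, the stabiliser of a quadratic function $q$ fixes no other quadratic function. Indeed the difference would be an invariant linear form. It would vanish on every vector with $q=1$, and these vectors span $\Lambda/2\Lambda$.

\begin{lemma}\label{lemupper}
Let $\cX\to B$ be a family of Fano threefolds with $B\to\cM$ dominant, and let $q$ be a quadratic function invariant under its monodromy. Suppose that, over a dense open subset of $B$, all isomorphisms between fibres preserve $q$. Then $\Gamma_X$ fixes $q$.
\end{lemma}
\begin{proof}
Threefolds equipped with a quadratic function form a finite \'etale cover of $\cM$. The function $q$ lifts the open subset of $B$ to a connected component $\cM'$ of this cover. Since $\cM'$ is irreducible, the lift is dominant. So every point of $\cM'$ above a general point of $\cM$ comes from this open subset, and by hypothesis there is only one such point. Thus $\cM'\to\cM$ has degree one.
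\end{proof}

\begin{lemma}\label{lemcompare}
Let $\cX\to B$ be a family of Fano threefolds, and let $\mathcal J\to B$ be a family of principally polarized abelian varieties with monodromy group $G_0$. Suppose that $G=\pm G_0$ is one of $Sp_{2g}$, $Sp^+_{2g}$, $Sp^-_{2g}$, and that $J(X_b)\simeq\mathcal J_b$ as polarized varieties for general $b$. Then the monodromy group of $\cX\to B$ is $G$.
\end{lemma}
\begin{proof}
The polarized automorphisms of a general $\mathcal J_b$ commute with a subgroup of finite index in $Sp_{2g}$, so they are $\pm1$. After shrinking $B$, the isomorphisms $J(X_b)\simeq\mathcal J_b$ therefore form an \'etale double cover of $B$. The two monodromy representations then agree up to a sign character. Hence the monodromy group $\Gamma$ of $\cX$ satisfies $\pm\Gamma=G$, and so contains the square of every element of $G$.

Choose a symplectic basis $e_i,f_i$, with $q(e_i)=q(f_i)$ if $G$ is the stabiliser of $q$. The map $e_i\mapsto f_i$, $f_i\mapsto-e_i$ lies in $G$ and has square $-1$. So $-1\in\Gamma$, and $\Gamma=G$.
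\end{proof}

\section{The vanishing lattice}\label{secvan}

\subsection{Janssen's theorem}
We need the following part of the classification in \cite{Ja}, in the form used in \cite{Be}.

\begin{theorem}[Janssen]\label{thmjanssen}
Let $(\Lambda,\Delta)$ be a unimodular vanishing lattice. Suppose that $\Delta$ has six elements whose intersection graph is the Dynkin diagram $E_6$. If some quadratic function $q$ equals $1$ on all of $\Delta$, then $\Gamma_\Delta$ is the stabiliser of $q$. Otherwise $\Gamma_\Delta$ is the full symplectic group.
\end{theorem}

\subsection{Construction of the vanishing lattice}\label{secsetup}
We treat three situations together. Each consists of a smooth quasi-projective fourfold $Y$, a line bundle $M$, a space $V$ of sections of $M$, and a translate $\cA$ of $V$.
\begin{itemize}
\item[(a)] $Y$ and $M$ are as in Theorem \ref{thmcriterion}(a), and $\cA=V=H^0(Y,M)$.
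\item[(b)] $W$ and $L$ are as in Theorem \ref{thmcriterion}(b). Here $Y$ is the total space of $L$, with tautological section $z$, and $M$ is the pullback of $L^2$. We put $V=zH^0(W,L)\oplus H^0(W,L^2)$ and $\cA=z^2+V$. Completing the square shows that this family has the same monodromy as the family of double covers.
\item[(c)] $Y$ is the smooth locus of $\PP(1,1,1,2,3)$, with coordinates $x_0,x_1,x_2,y,z$, and $M=\cO(6)$. The space $V$ consists of the sextics in the ideal $(x_0,x_1,x_2)$, and $\cA=z^2+y^3+V$.
\end{itemize}
In (c), $Y$ is a free quotient by $\C^*$ of the complement of two lines in $\C^5$. This complement is $6$-connected, so $Y$ has the homology of $\C\PP^\infty$ in degrees at most $6$.

In all three cases the zero loci $X_s=\{s=0\}$ form a proper family over $\cA$. Put $Y^\circ=Y$ in (a) and (b), and $Y^\circ=\{x\ne0\}$ in (c). Then $V$ embeds $Y^\circ$ in projective space, and no $X_s$ with $s\in\cA$ is singular outside $Y^\circ$.

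Choose a general pair $s\in\cA$, $s'\in V$, and put
\[
X=\{s=0\},\qquad E=\{s'=0\},\qquad Z=X\cap E .
\]
The threefold $E$ is not compact in (b) and (c).

\begin{lemma}\label{lemlefschetz}
The varieties $X$, $E$, $Z$ are smooth. Moreover $H_3(X,\Z)$ is torsion-free, $H_1(Z,\Z)=0$, and $H_2(Z,\Z)\to H_2(E,\Z)$ is onto.
\end{lemma}
\begin{proof}
Smoothness in $Y^\circ$ is Bertini's theorem. In (c), the section $s'$ has a term $yz\,\ell(x)$ with $\ell$ a non-zero linear form, so $ds'\neq0$ along the curve $Y\setminus Y^\circ$. This curve lies in $E$ and meets $X$ transversally. So $E$ and $Z$ are smooth there too.

The divisor $X$ is a general hyperplane section for a projective embedding of $Y$. In (c) we embed by all sextics, and note that rescaling $y$ and $z$ moves a general sextic into $\cA$ while preserving $V$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}, the pair $(Y,X)$ is $3$-connected and $(E,Z)$ is $2$-connected. This gives the surjectivity. It also shows that $H_2(X)=H_2(Y)$ is torsion-free, and then so is $H_3(X)$ by Poincar\'e duality. Finally $Z$ is ample on $X$, so $H_1(Z)=H_1(X)=H_1(Y)=0$.
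\end{proof}

For the rest of this section we assume:
\begin{itemize}
\item[(S)] some member of $\cA$ has an isolated singular point not of type $A_k$ or $D_k$.
\end{itemize}
The pairs consisting of a member of $\cA$ and one of its singular points form an affine bundle over $Y^\circ$, of total dimension $\dim\cA-1$. So the discriminant $\cD\subset\cA$ is irreducible, and by (S) it is a hypersurface. By biduality, its general point is a threefold with a single node.

The usual theory of Lefschetz pencils \cite{La} now applies to
\[
\cY=\{(p,t)\in Y\times\C \mid s(p)+ts'(p)=0\}\longrightarrow\C .
\]
This map is proper and each singular fibre has one node. A distinguished system of paths $\gamma_1,\dots,\gamma_N$ to the critical values gives thimbles $D_1,\dots,D_N$, which form a basis of $H_4(\cY,X)$. Their boundaries are the vanishing cycles $\delta_i\in\Lambda_X$. The $T_{\delta_i}$ generate the monodromy group $\Gamma$ of the family over $\cA\setminus\cD$, and the $\delta_i$ are conjugate under $\Gamma$ up to sign. Put $\Delta=\pm\Gamma\delta_1$, so that $\Gamma=\Gamma_\Delta$.

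Let $\widetilde Y\subset Y\times\PP^1$ be the blow-up of $Y$ along $Z$. The fibre of $\widetilde Y$ over $\infty$ is $E$, and its complement is $\cY$. We have $H_k(\widetilde Y)=H_k(Y)\oplus H_{k-2}(Z)$, where $\beta\in H_{k-2}(Z)$ corresponds to $\beta\times\PP^1$. In particular $H_3(\widetilde Y)=0$, and the Gysin sequence of $E\subset\widetilde Y$ reads
\begin{equation}\label{eqgysin}
H_4(\cY)\longrightarrow H_4(Y)\oplus H_2(Z)\xrightarrow{\ (\alpha,\beta)\,\mapsto\,\alpha\cap E+\beta\ }H_2(E)\longrightarrow H_3(\cY)\longrightarrow0 .
\end{equation}

\begin{proposition}\label{propvanlat}
The pair $(\Lambda_X,\Delta)$ is a vanishing lattice, and $\Delta$ has six elements with intersection graph $E_6$.
\end{proposition}
\begin{proof}
Lemma \ref{lemlefschetz} and (\ref{eqgysin}) give $H_3(\cY)=0$. So $H_4(\cY,X)\to H_3(X)$ is onto, and $\Delta$ generates $\Lambda_X$.

Let $s_0\in\cA$ have a singular point $p$ as in (S). Take a general line $s_1+ts_2$ in $\cA$ with $s_2(p)\neq 0$ and $s_1$ very close to $s_0$. Near $p$ the function $-s_1/s_2$ is a Morsification of $-s_0/s_2$. Hence a distinguished basis of the Milnor lattice of the singularity maps into $\Delta$. So does its orbit under the local monodromy group, which is the set of all vanishing cycles of the singularity. The map preserves intersection numbers. An isolated hypersurface singularity other than $A_k$ and $D_k$ deforms to $E_6$, so six of its vanishing cycles have intersection graph $E_6$ \cite{AGV}.

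In particular there are $\delta,\delta'\in\Delta$ with $\langle\delta,\delta'\rangle=1$. Since $(T_\delta T_{\delta'})^3\delta=-\delta$, the set $\Delta$ is a single orbit.
\end{proof}

\subsection{Quadratic functions}
Identify $H_4(\cY,X)$ with $\Z^N$ by means of the thimbles, and define
\begin{equation}\label{eqqtilde}
\tilde q(n_1,\dots,n_N)=\sum_i n_i^2+\sum_{i<j}n_in_j\langle\delta_i,\delta_j\rangle \pmod 2 .
\end{equation}

\begin{lemma}\label{lemeven}
There is a quadratic function on $\Lambda_X$ equal to $1$ on $\Delta$ if and only if the intersection form on $H_4(\cY,\Z)$ is even.
\end{lemma}
\begin{proof}
A quadratic function with $q(\delta_i)=1$ for all $i$ is invariant under $\Gamma$, so it equals $1$ on $\Delta$. Such a function must pull back to $\tilde q$. It therefore exists exactly when $\tilde q$ vanishes on the kernel of $\Z^N\to\Lambda_X$, which is the image of $H_4(\cY)$. So it is enough to show that a class $\xi\in H_4(\cY)$ with image $(n_i)$ satisfies $\xi\cdot\xi\equiv\tilde q(n_1,\dots,n_N)$.

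We may place the base point on the boundary of a disc containing all the paths. Represent $\xi$ by $\sum n_iD_i$ plus a chain in the base fibre. Sliding the base point a little along the boundary gives a second representative, built from thimbles $D'_j$ over paths $\gamma'_j$. We can arrange that $\gamma'_j$ meets $\gamma_j$ only at the critical value, crosses $\gamma_i$ once for $i<j$, and misses $\gamma_i$ for $i>j$.

The thimbles $D_j$ and $D'_j$ meet transversally at the node, contributing $\pm n_j^2$. The crossing of $\gamma_i$ and $\gamma'_j$ contributes $\pm n_in_j\langle\delta_i,\delta_j\rangle$. The chains in the two base fibres contribute nothing.
\end{proof}

\begin{proposition}\label{propgroup}
In each of the cases {\rm(a), (b), (c)}, assume {\rm(S)}. If (\ref{eqparity}) holds, then $\Gamma$ is the stabiliser of the quadratic function equal to $1$ on $\Delta$. Otherwise $\Gamma=Sp_{2g}$.
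\end{proposition}
\begin{proof}
By Theorem \ref{thmjanssen}, Proposition \ref{propvanlat} and Lemma \ref{lemeven}, we must show that (\ref{eqparity}) is equivalent to the evenness of $H_4(\cY)$. By (\ref{eqgysin}), the classes in $H_4(\widetilde Y)$ coming from $\cY$ are the pairs $(\alpha,\beta)$ with $\beta=-\alpha\cap E$ in $H_2(E)$. Every $\alpha$ occurs, by Lemma \ref{lemlefschetz}.

The self-intersection of $(\alpha,\beta)$ is $\alpha\cdot\alpha-\beta\cdot\beta$, the second term being computed on the surface $Z$. By adjunction $c_1(Z)=c_1(Y)-2c_1(M)$, so
\[
\beta\cdot\beta\equiv\int_\beta c_1(Z)\equiv\int_{\alpha\cap E}c_1(Y)=\int_\alpha c_1(Y)\,c_1(M)\pmod2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcriterion}]
It remains to rewrite (\ref{eqparity}) in case (b). The class $c_1(M)$ is even. We have $H_4(Y)=H_4(W)=H^2(W)$, and a class $D\in H^2(W)$ has self-intersection $D^2\cdot L$ in the total space of $L$.
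\end{proof}

\section{Divisors and double covers}\label{secdiv}

\subsection{The groups}
The general member of each family in group I arises as in \S\ref{secsetup}, from the data below. The last column gives a class $\alpha$ or $D$ violating (\ref{eqparity}), when there is one. We write $h$ for the hyperplane class.
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{lclll}
Family & Case & $Y$ or $W$ & $M$ or $L$ & Violating class\\ \hline
1-2 & (a) & $\PP^4$ & $\cO(4)$ & a plane\\
1-3 & (a) & quadric in $\PP^5$ & $\cO(3)$ & a plane\\
1-5 & (a) & $Gr(2,5)\cap\PP^7$ & $\cO(2)$ & $h^2$\\
2-6 & (a) & $\PP^2\times\PP^2$ & $\cO(2,2)$ & $\PP^1\times\PP^1$\\
1-1 & (b) & $\PP^3$ & $\cO(3)$ & $h$\\
2-2 & (b) & $\PP^1\times\PP^2$ & $\cO(1,2)$ & $\cO(0,1)$\\
2-8 & (b) & $\PP^3$ blown up in a point & $-\frac12K_W$ & exceptional divisor\\ \hline
1-4 & (a) & two quadrics in $\PP^6$ & $\cO(2)$ & none\\
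1-13 & (a) & $\PP^4$ & $\cO(3)$ & none\\
2-4 & (a) & $\PP^1\times\PP^3$ & $\cO(1,3)$ & none\\
1-12 & (b) & $\PP^3$ & $\cO(2)$ & none\\
3-1 & (b) & $(\PP^1)^3$ & $\cO(1,1,1)$ & none\\
1-11 & (c) & smooth locus of $\PP(1,1,1,2,3)$ & $\cO(6)$ & none
\end{tabular}
\end{center}

In the first seven rows $c_1(Y)c_1(M)$ is even, and the listed class has odd self-intersection. For 1-13, a plane gives $1\equiv15$. For 2-4, both $c_1(Y)$ and the intersection form are even. For 1-12 and 3-1, the number $D^2\cdot L$ is always even.

For 1-4 and 1-11 the class $c_1(M)$ is even, and Wu's formula gives $\alpha\cdot\alpha\equiv\int_\alpha(c_2+c_1^2)(Y)$. Modulo $2$ the total Chern class of $Y$ is $(1+h)^7$ and $(1+h)^4$ respectively. So $c_2+c_1^2$ is even in both cases.

\begin{lemma}\label{lemsing}
Assumption {\rm(S)} holds for all thirteen families.
\end{lemma}
\begin{proof}
For 1-1, 1-2, 1-11, 1-12, 2-2 and 2-8, there is a member with equation
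\[
u_1^2+u_2^2+u_3^3+u_4^4=0
\]
in a standard affine chart. This is $E_6$. In cases (b) and (c) we take $u_1=z$, and in (c) also $u_3=y$. For 2-2, $u_2$ is the coordinate on $\PP^1$. For 2-8, the point blown up is the point at infinity on the $u_2$-axis.

For 2-4, let $t$ be the coordinate on $\PP^1$ and take $t(u_1-u_3^2)+u_1^2+u_2^3$. With $v=u_1-u_3^2$ this equals $v(t+v+2u_3^2)+u_2^3+u_3^4$, which is again $E_6$.

For 1-3 and 1-13, the bundle $\cO(3)$ generates $3$-jets, so some member has an ordinary triple point. For 3-1 and 2-6 take respectively
\[
z^2+u_1^2u_2+u_2^2u_3+u_3^2u_1,\qquad (u_1+v_1)^2+u_1^2v_2+v_2^2u_2+u_2^2v_1 ,
\]
where $u$ and $v$ in the second formula are coordinates on the two planes. Both have corank $3$, and the cubic part defines a smooth cubic curve on the kernel of the Hessian. So both singularities are isolated and not of type $A_k$ or $D_k$.

For 1-4 and 1-5, two general linear forms $\ell_1,\ell_2$ cut out a del Pezzo surface $S\subset Y$ of degree $4$ or $5$. Choose $p\in S$ on no line of $S$. As $S$ is an intersection of quadrics, its tangent plane at $p$ meets it only at $p$. By Bertini's theorem, two general linear forms $h_1,h_2$ tangent to $S$ at $p$ cut out a reduced curve $h_1h_2=0$ on $S$. After subtracting multiples of $\ell_1,\ell_2$, we may assume that they are tangent to $Y$ at $p$.

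The quadric section $\ell_1^2+\ell_2^2+\epsilon^2h_1h_2$ has corank $2$ at $p$ and no cubic term, so it is not of type $A_k$ or $D_k$. Use $\ell_1,\ell_2$ as two of the local coordinates, replace them by $\epsilon\ell_1,\epsilon\ell_2$, and divide by $\epsilon^2$. The result is a small deformation of the isolated singularity $\ell_1^2+\ell_2^2+(h_1h_2)|_S$. So the singularity is isolated for small $\epsilon\ne0$.
\end{proof}

\begin{proposition}\label{propdiv}
We have $\Gamma_X=Sp_{2g}$ for the families {\rm 1-1, 1-2, 1-3, 1-5, 2-2, 2-6, 2-8}. For the families {\rm 1-4, 1-11, 1-12, 1-13, 2-4, 3-1}, the group $\Gamma_X$ is the stabiliser of the quadratic function $q$ equal to $1$ on $\Delta$.
\end{proposition}
\begin{proof}
By Proposition \ref{propgroup} and Lemma \ref{lemsing}, $\Gamma_X$ contains the stated group. It remains to show that $\Gamma_X$ fixes $q$ in the last six cases.

For 1-11, 1-12 and 1-13, the presentation of $X$ is recovered from the section ring of $-\frac12K_X$. For 2-4 and 3-1, the projections to the factors are recovered, up to order, from the edges of the nef cone. So in these five cases an isomorphism between two smooth members comes from an automorphism of the whole family over $\cA$. As $q$ is the only invariant quadratic function, such an automorphism preserves it. Now apply Lemma \ref{lemupper}.

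For 1-4, let $B$ be the space of triples of quadrics with smooth complete intersection. Forgetting the third quadric has general fibre $\cA\setminus\cD$. So the monodromy group over $B$ normalises the stabiliser of $q$, and hence fixes $q$. All isomorphisms between fibres come from the action of $GL(7,\C)\times GL(3,\C)$ on the family, and Lemma \ref{lemupper} applies again.
\end{proof}

\subsection{Arf invariants}

\begin{lemma}\label{lemodd}
Let $q$ be a non-degenerate quadratic function on $\F_2^{2k}$. Suppose that $q$ is preserved by an automorphism of odd prime order $p$ which fixes no non-zero vector. Then $(-1)^{\Arf(q)}\equiv2^k\pmod p$.
\end{lemma}
\begin{proof}
The set $q^{-1}(1)$ has $2^{k-1}(2^k-(-1)^{\Arf(q)})$ elements, and it is a union of orbits of size $p$.
\end{proof}

\begin{proposition}\label{proparf}
The Arf invariant of $q$ is $1$ for the families {\rm 1-11, 1-13}. It is $0$ for the families {\rm 1-4, 1-12, 2-4, 3-1}.
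\end{proposition}
\begin{proof}
Automorphisms of $X$ preserve $q$, by Proposition \ref{propdiv}. For a group of odd order, the invariants in $H_3(X,\F_2)$ and in $H_3(X,\mathbb Q)$ have the same dimension.

\medskip\noindent{\bf Families 1-11 and 1-13.} Take $X$ of the form $y^3+z^2+f(x)=0$, respectively $x_0^3+f(x_1,\dots,x_4)=0$. This is a cyclic triple cover of $\PP(1,1,1,3)$, respectively $\PP^3$. So the covering group has no invariants in $H_3(X,\mathbb Q)$. As $g=21$ and $g=5$ are odd, Lemma \ref{lemodd} gives $\Arf(q)=1$.

\medskip\noindent{\bf Family 1-4.} Let $\zeta$ be a primitive seventh root of unity, and define $X$ by the quadrics
\[
Q_j=\sum_{i\in\Z/7}\zeta^{ij}x_i^2,\qquad j=1,2,4 .
\]
All $3\times3$ minors of $(\zeta^{ij})$ are non-zero, by Chebotarev's theorem on roots of unity of prime order. So $X$ is smooth. The maps $\sigma:x_i\mapsto x_{i+1}$ and $\tau:x_i\mapsto x_{2i}$ generate a group of order $21$ acting on $X$. By the Lefschetz formula, the trace of an element on $H_3(X,\mathbb Q)$ is $4$ minus the Euler characteristic of its fixed locus.

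The fixed points of $\sigma$ on $X$ are the four points $(\zeta^{ki})_i$ with $-2k\notin\{1,2,4\}$, so its trace is $0$. The fixed locus of $\tau$ in $\PP^6$ is a plane and two lines. On each of these the $Q_j$ restrict to multiples of one non-degenerate diagonal form. So $\tau$ fixes a conic and four points of $X$, and its trace is $-2$.

It follows that the $\sigma$-invariants have dimension $28/7=4$. The invariants of the whole group have dimension $(28-2\cdot14)/21=0$. Apply Lemma \ref{lemodd} to $\tau$ on the $\sigma$-invariants in $H_3(X,\F_2)$, and to $\sigma$ on their orthogonal complement. Since $2^2\equiv1\pmod3$ and $2^{12}\equiv1\pmod7$, both summands have Arf invariant $0$.

\medskip\noindent{\bf Family 2-4.} Here $X$ is the blow-up of $\PP^3$ in an intersection $C$ of two cubics, and $\Lambda_X=H_1(C,\Z)$ up to the sign of the form. The theta characteristic $\cO_C(1)$ defines a monodromy invariant quadratic function, which must be $q$. Its Arf invariant is the parity of $h^0(\cO_C(1))=4$ \cite{Mum}.

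\medskip\noindent{\bf Families 1-12 and 3-1.} We compare $X$ with its branch surface, in the manner of \cite{Cl}. Take a Lefschetz pencil $f+tf'$ in $|2L|$, and let $S=\{f=0\}$, a K3 surface. A distinguished system of paths gives vanishing cycles $\eta_i\subset S$. They have $\eta_i\cdot\eta_i=-2$ and generate the orthogonal complement $P$ of $H^2(W)$ in $H^2(S,\Z)$.

The $\eta_i$ bound thimbles in $W$ which meet one another only in $S$. The preimages of these thimbles in $X=\{z^2=f\}$ are the vanishing cycles $\delta_i$ of the pencil $z^2=f+tf'$. The $T_{\delta_i}$ generate $\Gamma$, so the span of the $\delta_i$ contains $\Delta$ and is all of $\Lambda_X$. Near $S$, the sphere $\delta_i$ is the product of $\eta_i$ with a real line in the $z$-direction, and these lines are distinct. Hence $\langle\delta_i,\delta_j\rangle\equiv\eta_i\cdot\eta_j\pmod2$.

The function (\ref{eqqtilde}) for this pencil is thus the pullback both of $q$ and of the function $x\mapsto\frac12\,x\cdot x$ on $P/2P$. So $q$ is isomorphic to the non-degenerate quotient of the latter.

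Write $U$ for the hyperbolic plane and take $E_8$ negative definite. The primitive sublattice $H^2(W)\subset H^2(S)=U^3\oplus E_8^2$ is $\langle4\rangle$ for 1-12 and $U(2)\oplus\langle-4\rangle$ for 3-1. Its primitive embedding is unique up to isometry \cite[Theorem 1.14.4]{Ni}. Embedding $\langle\pm4\rangle$ in $U$, and $U(2)$ diagonally in $U^2$, we find respectively
\[
P\simeq\langle-4\rangle\oplus U^2\oplus E_8^2,\qquad P\simeq U(2)\oplus\langle4\rangle\oplus E_8^2 .
\]
The function $\frac12\,x\cdot x$ is even on $\langle\pm4\rangle$ and on $U(2)$. What remains is in each case the sum of two copies of one non-degenerate function, so $\Arf(q)=0$.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

Propositions \ref{propdiv} and \ref{proparf} prove Theorem \ref{thmmain} for group I. We now treat the other four groups. Recall that blowing up a smooth curve $C$ multiplies the intermediate Jacobian by $J(C)$, while blowing up a point leaves it unchanged \cite{CG}.

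\subsection{Threefolds built from a general curve}

\begin{proposition}
For the families in group {\rm II}, $\Gamma_X=Sp_{2g}$.
\end{proposition}
\begin{proof}
In each case we recall a construction of $X$ from a general curve $C$ of genus $g$, with $J(X)\simeq J(C)$. The further data needed will range over an irreducible variety. The parameter space of the construction then dominates the moduli stack of curves (pointed curves if $g=1$) with irreducible general fibre. So its family of curves has monodromy group $Sp_{2g}$, and Lemma \ref{lemcompare} gives the result.

For ten of the families, embed $C$ by general sections of the line bundle shown below. Where the ambient space is a quadric threefold $Q$, choose also a general quadric through $C\subset\PP^4$.
\begin{center}
\begin{tabular}{lcll}
Family & $g$ & Line bundle & Ambient space\\ \hline
2-7 & $5$ & $K_C$ & $Q$\\
2-9 & $5$ & $K_C(-p)$, with $p$ general & $\PP^3$\\
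2-12 & $3$ & general of degree $6$ & $\PP^3$\\
2-13 & $2$ & general of degree $6$ & $Q$\\
2-15 & $4$ & $K_C$ & $\PP^3$\\
2-17 & $1$ & general of degree $5$ & $Q$\\
2-19, 1-14 & $2$ & general of degree $5$ & $\PP^3$\\
1-8 & $3$ & general of degree $7$ & $\PP^3$\\
1-9 & $2$ & general of degree $7$ & $Q$
\end{tabular}
\end{center}
When the Picard number is $2$, $X$ is the blow-up of the ambient space in $C$ \cite{MM}. The other contraction of 2-19 exhibits it as the blow-up of $V_4$ in a line, which gives 1-14. For 1-8 and 1-9, the blow-up in $C$ is related by a flop to the blow-up of $X$ in a line, and $J(X)\simeq J(C)$. This is the inverse of the double projection from a line \cite[\S4.3]{IP}.

For 3-9, $X$ is the blow-up of the $\PP^1$-bundle $\PP(\cO\oplus\cO(2))$ over $\PP^2$ in a plane quartic $C$ lying in a section. Only the canonical embedding is needed.

For 3-3, choose four general points on a plane quartic $C$, and a basis $q_{00},q_{01}$ of the conics through them. By Noether's theorem the equation of $C$ is $q_{00}q_{11}-q_{01}q_{10}$, where the pair of conics $(q_{10},q_{11})$ ranges over an affine space. Then $X=\{\sum s_it_jq_{ij}=0\}\subset\PP^1\times\PP^1\times\PP^2$ is the blow-up of $\PP^1\times\PP^2$ in a copy of $C$.

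For 1-6, Mukai \cite{Muk} showed that a general curve of genus $7$ is a linear section of the spinor tenfold, uniquely up to the connected group $SO(10,\C)$. The orthogonal linear section of the dual tenfold is a threefold $X$ in this family, and $J(X)\simeq J(C)$ \cite{IM2}.
\end{proof}

\subsection{Quadric surface bundles}
Let $X'\to\PP^1$ be a quadric surface bundle whose discriminant has $2g+2$ simple zeros, and let $C$ be the double cover of $\PP^1$ branched at them. Projection from a section identifies the blow-up of $X'$ in that section with the blow-up of a $\PP^2$-bundle in $C$. Hence $J(X')\simeq J(C)$.

\begin{proposition}
For the family {\rm 2-18}, $\Gamma_X=Sp_4$. For the family {\rm 3-2}, $\Gamma_X=Sp_6^+$.
\end{proposition}
\begin{proof}
A member of 2-18 is a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$. It is the quadric bundle $z^2=Q_t(x)$, where $Q_t$ is a symmetric $3\times3$ matrix of binary quadratic forms in $t$.

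A member of 3-2 is a divisor in a $\PP^2$-bundle over $\PP^1_s\times\PP^1_t$. In fibre coordinates $x,y,z$ its equation is
\[
a_1y^2+a_2yz+a_3z^2+x(b_1y+b_2z)+cx^2=0,
\]
where $a_i$, $b_i$, $c$ have bidegrees $(0,1)$, $(1,2)$, $(2,3)$. Put $u_i=xs_i$. The equation becomes a quadratic form $Q_t(y,z,u_0,u_1)$, whose $2\times2$ blocks have degrees $1$, $2$, $3$ in $t$. For general coefficients, $X$ is the blow-up of this quadric bundle in the smooth rational curve $u_0=u_1=0$.

In both cases $J(X)\simeq J(C)$, where $C$ is the curve $w^2=\det Q_t$. Let $B$ be the space of matrices $Q_t$ whose determinant has simple zeros. We claim that loops in $B$ realise all braids of these $2g+2$ points. Diagonal matrices realise all pure braids. They also realise a transposition, by exchanging two zeros of one diagonal entry.

For $t_1\ne t_2$ the matrices $Q_{t_1}$ and $Q_{t_2}$ can be prescribed independently, and the determinant of a generic symmetric matrix is irreducible. So the variety of matrices with an ordered pair of distinct zeros is irreducible. The permutation group of the zeros is therefore doubly transitive. As it contains a transposition, it is $S_{2g+2}$, which proves the claim.

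By A'Campo \cite{AC}, the image of the braid group in $Sp_{2g}$ is the preimage of $S_{2g+2}\subset Sp(2g,\F_2)$. We have $S_6=Sp(4,\F_2)$. The subgroup $S_8\subset Sp(6,\F_2)$ is the stabiliser of the quadratic function of the even theta characteristic $g^1_2$. By Lemma \ref{lemcompare}, $\Gamma_X$ contains $Sp_4$ and $Sp^+_6$ respectively.

For 3-2, the Torelli theorem shows that an isomorphism between general members acts on homology, up to sign, as an isomorphism of the hyperelliptic curves. This preserves $g^1_2$, so Lemma \ref{lemupper} gives $\Gamma_X=Sp^+_6$.
\end{proof}

\subsection{Shared intermediate Jacobians}

\begin{proposition}
For the families {\rm 2-16} and {\rm 3-4}, $\Gamma_X=Sp_4$. For the families {\rm 1-7} and {\rm 2-11}, $\Gamma_X=Sp^-_{10}$.
\end{proposition}
\begin{proof}
In each case a general $X$ is obtained from a general Fano threefold $X'$ of another family, with $J(X)\simeq J(X')$. The data involved again range over an irreducible variety.
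\begin{itemize}
\item For 2-11, we blow up a line on a cubic $X'$. The surface of lines is irreducible \cite{CG}.
\item For 2-16, we blow up a conic on $X'=V_4$. Its plane lies in a unique quadric of the pencil defining $X'$. Such planes form a $\PP^3$-bundle over the genus $2$ curve of the pencil.
\item For 3-4, we blow up a smooth fibre of $X'\to\PP^2$, where $X'$ belongs to 2-18.
\item For 1-7, a $5$-dimensional space of skew forms on $\C^6$ defines both a linear section $X$ of $Gr(2,6)$ and a Pfaffian cubic $X'$. Their intermediate Jacobians agree. The Pfaffian presentations of a general $X'$ form, up to equivalence, a variety birational to $J(X')$. See \cite{IM1} for both statements.
\end{itemize}
Lemma \ref{lemcompare} shows that $\Gamma_X$ contains $\Gamma_{X'}$, which we have already computed. This settles 2-16 and 3-4.

For 1-7 and 2-11, transport the function $q$ from the cubic $X'$ to $X$. An isomorphism between two general threefolds $X$ induces one between their intermediate Jacobians. By the Torelli theorem \cite{CG}, the two cubics are then isomorphic. A general $J(X')$ has only the polarized automorphisms $\pm1$, so the map on homology comes, up to sign, from an isomorphism of cubics. It preserves $q$ by Proposition \ref{propdiv}, and Lemma \ref{lemupper} applies.
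\end{proof}

\subsection{Blow-ups of elliptic curves}
A general member of a family in group V is obtained from a threefold $X'$ by blowing up an elliptic curve $C$. For 3-6 a disjoint line is also blown up, and for 3-14 a point. In each case $C$ is an anticanonical curve on a smooth del Pezzo surface $S\subset X'$.
\begin{itemize}
\item For 2-1, 2-3, 2-5, 2-10, 2-14, 3-7, 3-11 and 4-1, $X'$ is a del Pezzo threefold. The curve $C$ is cut out by two members of $|-\frac12K_{X'}|$, and $S$ is one of them.
\item For 2-23, 2-25, 3-6 and 4-2, $C$ has bidegree $(2,2)$ on $S=\PP^1\times\PP^1$.
\item For 2-28 and 3-14, $C$ is a cubic in $S=\PP^2$.
\end{itemize}

\begin{proposition}
For $X=\widetilde V_d$ with $1\le d\le4$, we have $\Gamma_X=\Gamma_{V_d}\times Sp_2$. For the other families in group {\rm V}, $\Gamma_X=Sp_2$.
\end{proposition}
\begin{proof}
We have $\Lambda_X=\Lambda_{X'}\oplus H_1(C,\Z)$. Fix general $X'$ and $S$, and move $C$ in a general pencil in $|-K_S|$. This pencil defines a rational elliptic surface with twelve nodal fibres, whose monodromy group is $SL(2,\Z)$ \cite[Part II]{Mo}. Since being Fano is an open condition, $\Gamma_X$ contains $1\times Sp_2$. This settles the ten families with $\Lambda_{X'}=0$.

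Let $X=\widetilde V_d$. The curves $C$ on a given $V_d$ form an open subset of a Grassmannian. So the monodromy group of the family of pairs $(V_d,C)$ maps onto $\Gamma_{V_d}$, and it therefore equals $\Gamma_{V_d}\times Sp_2$.

Conversely, $X\to V_d$ is the only birational extremal contraction of $X$, the other being a fibration over $\PP^1$. It is thus defined in families over a dense open substack of $\cM$. So $\Gamma_X$ preserves the decomposition of $\Lambda_X$, and it acts on the first summand through $\Gamma_{V_d}$.
\end{proof}

This completes the proof of Theorem \ref{thmmain}.

\section{Application to theta divisors and level structures}\label{secapp}

\begin{proof}[Proof of Theorem \ref{thmtheta}]
A symmetric theta divisor $\Theta\subset J(X)$ defines the quadratic function $x\mapsto{\rm mult}_x\Theta+{\rm mult}_0\Theta$ on $J(X)[2]=\Lambda_X/2\Lambda_X$. This is a bijection between symmetric theta divisors and quadratic functions, compatible with families \cite[\S4.7]{BL}. So we must find the quadratic functions fixed by $\Gamma_X$.

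The group $Sp_{2g}$ has two orbits on quadratic functions, of sizes $2^{g-1}(2^g\pm1)$. It fixes exactly one function when $g=1$ and none when $g\ge2$. Each group $Sp^\pm_{2g}$ in Theorem \ref{thmmain} fixes exactly one. A function on an orthogonal sum is fixed by a product of groups precisely when both of its restrictions are fixed. So there is exactly one for 2-1, 2-3 and 2-5, and none for 2-10.
\end{proof}

For $n\ge2$, let $\cM[n]\to\cM$ be the finite cover parametrising threefolds together with a symplectic basis of $\Lambda_X/n\Lambda_X$.

\begin{proposition}\label{proplevel}
If $\Gamma_X=Sp_{2g}$, then $\cM[n]$ is irreducible for all $n$. If $\Gamma_X=Sp^\pm_{2g}$, then $\cM[n]$ is irreducible for odd $n$ and has $2^{g-1}(2^g\pm1)$ components for even $n$. For the four families $\widetilde V_d$, it is reducible for every $n\ge2$.
\end{proposition}
\begin{proof}
The stack $\cM[n]$ is smooth, and its components correspond to the cosets of the image of $\Gamma_X$ in $Sp(2g,\Z/n)$. The group $Sp_{2g}$ maps onto $Sp(2g,\Z/n)$. For odd $n$ so does its principal congruence subgroup of level $2$, which lies in $Sp^\pm_{2g}$. For even $n$, the group $Sp^\pm_{2g}$ contains the kernel of reduction, so its index is unchanged. In the four remaining cases the image preserves a proper non-zero summand, so it is a proper subgroup.
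\end{proof}

\end{document}
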